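\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Weyl Covers and Abelian Varieties with Non-Principal Polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general abelian sixfold with a polarization of type $(1,2,2,2,2,2)$ is the Prym--Tyurin variety of a $W(\mathrm E_8)$-cover of the projective line. We prove the same for abelian fivefolds of seven non-principal types, including $(1,d,d,d,d)$ for $2\le d\le 6$. We also show that the Prym map for simply branched $W(\mathrm F_4)$-covers always has maximal rank, so that these covers uniformize every polarization type of exponent two in dimension at most five.
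\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Prym--Tyurin varieties of covers with Weyl group monodromy were constructed by Kanev \cite{K1} and Donagi \cite{Don}. They give \emph{Prym maps} from Hurwitz spaces to the moduli spaces $\cA_g(\delta)$ of abelian varieties with a polarization of type $\delta$. The uniformization problem asks which spaces $\cA_g(\delta)$ are dominated by such a map, that is, when a general polarized abelian variety can be described by a branched cover. For principal polarizations, Alexeev, Donagi, Farkas, Izadi, and Ortega \cite{ADFIO} extended the classical range $g\le 5$ to $g=6$. Table \ref{tab:known} lists the closest earlier results.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}\hline
\textbf{Dimension} & \textbf{Type} & \textbf{Covers}\\ \hline
$g\le5$ & principal & \'etale double covers \cite{Bea}\\ \hline
$g=6$ & principal & $W(\mathrm E_6)$-covers of $\PP^1$ \cite{ADFIO}\\ \hline
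$g=3$ & $(1,1,d)$, $d=2,3,4$ & covers of elliptic curves \cite{K2,K3}\\ \hline
$g=4$ & $(1,2,2,2)$ & ramified double covers \cite{BCV,NR}\\ \hline
\end{tabular}
\caption{Some known dominant Prym maps.}\label{tab:known}
\end{table}

To our knowledge, no dominant Prym map has been published for a non-principal primitive type in dimension $g\geq5$. Ramified double covers cannot supply one: those with a non-principal Prym variety have at most $3g-2$ moduli. In this article we solve the uniformization problem for several such types, using the Weyl groups of types $\mathrm E_8$ and $\mathrm F_4$.

Let $C\to\PP^1$ be a Galois cover whose group is one of these two, and let $X$ be the quotient of $C$ by the stabilizer of a short root. The reflection representation singles out an abelian subvariety $P$ of the Jacobian of $X$. We equip $P$ with the primitive polarization proportional to the restricted theta divisor. In type $\mathrm E_8$ this polarization is principal if all local monodromies are reflections. It changes when one local monodromy is a Coxeter element of a non-parabolic root subsystem.

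\begin{mainthm}[Theorem \ref{thm:five}]
Let $\delta$ be $(1,d,d,d,d)$ with $2\le d\le6$, or $(1,2,4,4,4)$, or $(1,1,3,3,3)$. A general member of $\cA_5(\delta)$ is the Prym--Tyurin variety of a $W(\mathrm E_8)$-cover of $\PP^1$ with $19$ branch points.
\end{mainthm}

With a smaller subsystem we can go one dimension higher. No exceptional Weyl group gives a dominant Prym map for covers of $\PP^1$ beyond that dimension (Remark \ref{rmk:seven}).

\begin{mainthm}[Theorem \ref{thm:six}]
A general member of $\cA_6(1,2,2,2,2,2)$ is the Prym--Tyurin variety of a $W(\mathrm E_8)$-cover of $\PP^1$ with $25$ branch points.
\end{mainthm}

In type $\mathrm F_4$, the two root lengths already produce non-principal polarizations. Here we determine the generic rank of the Prym map for any number of branch points.

\begin{mainthm}[Theorem \ref{thm:F4}]
Let $a,b\ge0$ and $g=a+b\ge1$. Consider the $W(\mathrm F_4)$-covers of $\PP^1$ whose local monodromies are $2a+4$ reflections in long roots and $2b+4$ reflections in short roots. Their Prym map takes values in $\cA_g(1^a,2^b)$. It is dominant for $g\le5$ and generically finite onto its image for $g\ge5$.
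\end{mainthm}

Passing to dual abelian varieties uniformizes the dual types as well, for instance $\cA_6(1,1,1,1,1,2)$ and $\cA_5(1,1,1,1,d)$ for $d\le6$. These theorems concern isomorphisms of polarized abelian varieties. A description by covers that holds only up to isogeny already follows from the principal case. We make no claim about the unirationality of the spaces involved.

We prove dominance by degeneration. The idea of pairing up equal reflections, and then testing the resulting monodromy quadratic forms for linear independence, is due to \cite{ADFIO}. We extend it to covers with a non-reflection branch point and with two root lengths. We also choose degenerations in which the quadratic forms break into small blocks, so that every computation can be checked by hand. Twisted homology classes are drawn as weighted cycles, following Weng \cite{Weng}. For earlier computations of polarization types of Weyl covers, see \cite{KL,LP}.

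Section \ref{sec2} expresses the period lattice of $P$ through weighted cycles. Section \ref{sec3} introduces arc systems and reduces the type and the rank of a Prym map to linear algebra on roots. Section \ref{sec4} treats $\mathrm E_8$, and Section \ref{sec5} treats $\mathrm F_4$.

\section{Preliminaries}\label{sec2}

\subsection{Weyl Covers and Prym--Tyurin Varieties}
Let $\Phi$ be a root system of type $\mathrm E_8$ or $\mathrm F_4$, with rank $r$, root lattice $\Lambda$, and Weyl group $W$, and put $V=\Lambda\otimes\Q$. Short roots have $(\alpha,\alpha)=2$, and all roots of $\mathrm E_8$ count as short. We write
\[
\ell_\alpha=\tfrac12(\alpha,\alpha),\qquad \alpha^\vee=\alpha/\ell_\alpha,\qquad s_\alpha\lambda=\lambda-(\lambda,\alpha^\vee)\alpha .
\]
For each root $\alpha$ there is some $\lambda\in\Lambda$ with $(\lambda,\alpha^\vee)=1$. The short roots form a single $W$-orbit $\Phi_s$. This orbit spans $\Lambda$ and is a root system of type $\mathrm E_8$ or $\mathrm D_4$.

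There are $W$-equivariant maps
\[
\varphi:\Z[\Phi_s]\to\Lambda,\quad [\alpha]\mapsto\alpha,
\qquad\qquad
\iota:\Lambda\to\Z[\Phi_s],\quad \lambda\mapsto\sum_{\alpha\in\Phi_s}(\lambda,\alpha)[\alpha].
\]
They are adjoint when the basis $[\alpha]$ is declared orthonormal. By Schur's lemma and a trace computation, $\varphi\iota$ is multiplication by $c=2|\Phi_s|/r$. Thus $c=60$ for $\mathrm E_8$ and $c=12$ for $\mathrm F_4$.

\begin{defn}
A \emph{$W$-cover} is a connected Galois cover $C\to\PP^1$ of smooth complex projective curves with group $W$. Let $X$ be the quotient of $C$ by the stabilizer of a short root, so that a general fiber of $X\to\PP^1$ is a copy of $\Phi_s$. The equivariant endomorphism $\iota\varphi$ defines a correspondence on $X$. Its image $P\subset JX$ is the \emph{Prym--Tyurin variety} of the cover.
\end{defn}

Moving the $n$ branch points of a cover sweeps out a component $\cH$ of a Hurwitz space, which we take modulo $\mathrm{PGL}_2$. It is an irreducible variety of dimension $n-3$. The type $\delta$ of the primitive polarization proportional to $\Theta_X|_P$ is constant on $\cH$, and we obtain the Prym map $\cH\to\cA_g(\delta)$.

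\subsection{Weighted Cycles}
Let $U\subset\PP^1$ be the complement of the branch points. Every $W$-module defines a local system on $U$. We represent elements of $H_1(U;\Lambda)$ by \emph{weighted cycles}: oriented graphs whose edges carry flat sections of $\Lambda$, with incoming and outgoing weights balanced at each vertex. Two weighted cycles are paired by summing $\pm(\mu,\mu')$ over their crossings, where $\mu,\mu'$ are the weights there and the sign is that of the crossing \cite{Weng}. This is the usual intersection form $\ip{\cdot}{\cdot}$ on homology with local coefficients.

\begin{defn}
The \emph{cycle lattice} $M$ is the quotient of $H_1(U;\Lambda)$ by the radical of $\ip{\cdot}{\cdot}$. We denote by $M^*\subset M_\Q$ its dual lattice. The \emph{type} of $M$ is the sequence $d_1\mid\cdots\mid d_g$ for which $M^*/M\cong\bigoplus_i(\Z/d_i)^2$, where $2g$ is the rank of $M$.
\end{defn}

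The group $H_1(U;\Z[\Phi_s])$ is the homology of the preimage of $U$ in $X$, and its quotient by the radical is $H_1(X;\Z)$. Adjoint maps preserve radicals, so we get adjoint maps
\[
\varphi:H_1(X;\Z)\to M,\qquad \iota:M\to H_1(X;\Z),\qquad \varphi\iota=c .
\]

\begin{prop}\label{prop:lattice}
We have $H_1(P;\Z)=\iota(M^*)$. If $M$ has type $(d_1,\dots,d_g)$, then $d_g$ divides $c$, and the primitive polarization of $P$ has type $(1,d_g/d_{g-1},\dots,d_g/d_1)$.
\end{prop}
\begin{proof}
We first show that $\varphi:H_1(X;\Z)\to M$ is onto. Let $K$ be the kernel of $\Z[\Phi_s]\to\Lambda$. There is an exact sequence
\[
H_1(U;\Z[\Phi_s])\to H_1(U;\Lambda)\to K_W\to\Z[\Phi_s]_W=\Z,
\]
where the subscript denotes coinvariants. By induction on height in $\Phi_s$, the module $K$ is generated by the elements $[\alpha]+[-\alpha]$ and the elements $[\alpha]+[\alpha']+[\alpha'']$ with $\alpha+\alpha'+\alpha''=0$. Each family is a single $W$-orbit. For the second family, this holds because the $\mathrm A_2$ subsystems of $\Phi_s$ are conjugate and $s_\alpha$ sends a triple to its negative.

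Hence $K_W$ has two generators $x,y$. Adding a triple to its negative gives $3x=2y$. The map to $\Z$ sends $x$ to $2$ and $y$ to $3$, so it is injective. This proves that $\varphi$ is onto.

By definition $H_1(P;\Z)=\iota(M_\Q)\cap H_1(X;\Z)$. For $z\in M_\Q$, the class $\iota z$ is integral if and only if $\xi\cdot\iota z=\ip{\varphi\xi}{z}$ is an integer for all $\xi\in H_1(X;\Z)$. By surjectivity this means $z\in M^*$. Finally $\iota z\cdot\iota z'=c\ip{z}{z'}$, so $\Theta_X|_P$ has type $(c/d_g,\dots,c/d_1)$.
\end{proof}

\section{Arc Systems and Their Flux Forms}\label{sec3}

\subsection{Definition of Arc Systems}

\begin{defn}
An \emph{arc system} is a collection of disjoint arcs in $\mathbb C\subset\PP^1$ of two kinds:
\begin{itemize}
\item $m$ \emph{segments}, each with two finite endpoints, labeled by roots $\alpha_1,\dots,\alpha_m$;
\item $k$ \emph{rays}, each joining a finite point to $\infty$, labeled by the simple roots $\beta_1,\dots,\beta_k$ of a root subsystem $\Psi\subset\Phi$.
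\end{itemize}
We require that the reflections in the labels generate $W$. In type $\mathrm F_4$ we always take $k=0$.
\end{defn}

Let $D$ be the complement in $\PP^1$ of the closures of the arcs; it is connected. Take the trivial $W$-bundle on $D$ and glue it across each arc by the reflection in the label. This defines a $W$-cover with reflection monodromy at the $2m+k$ finite endpoints. If $k>0$, it is also branched at $\infty$, where the monodromy is a Coxeter element of $\Psi$. A weighted cycle is now a graph with weights in $\Lambda$ which are reflected each time it crosses an arc.

Since their reflections generate $W$, the labels include roots of every length and their span is $W$-stable. So the labels span $\Lambda$, and their coroots span the coroot lattice $\Lambda^\vee$.

\begin{defn}
The \emph{relation lattice} of an arc system is
\[
R=\Big\{u\in\Z^m\ \Big|\ \sum_i u_i\alpha_i\in\Z\Psi\Big\}.
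\]
It has rank $m+k-r$. The \emph{flux} of a weighted cycle $z$ is the vector $u(z)$ whose $i$th entry is $\sum(\mu,\alpha_i^\vee)$. The sum runs over the crossings of $z$ with the $i$th segment, and $\mu$ is the weight just before the crossing.
\end{defn}

Thus $z$ loses a total weight of $u_i(z)\alpha_i$ along the $i$th segment.

\begin{defn}
A simple closed curve $\gamma\subset U\cap\mathbb C$ is \emph{admissible} if it misses the segments and meets each ray at most once, transversely. Let $S$ be the set consisting of the segments that it encloses and the rays that it crosses. Let $\pi_S$ be the orthogonal projection of $V$ onto the orthogonal complement of the labels of the rays in $S$. We put
\[
F_S(u)=\sum_{\text{segments } i\in S}u_i\alpha_i,\qquad Q_S(u)=\big(\pi_SF_S(u),\pi_SF_S(u)\big).
\]
The quadratic form $Q_S$ on $R_\Q$ is the \emph{flux form} of $S$.
\end{defn}

For $\mu\in\pi_SV$, the curve $\gamma$ with the constant weight $\mu$ is a rational weighted cycle $[\gamma,\mu]$. Orient the strands of a weighted cycle $z$ inward where they cross $\gamma$, and let $\nu$ run over their weights. The sum of these weights is the weight lost inside $\gamma$, and $\pi_S$ kills the losses along the rays. Therefore
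\begin{equation}\label{eq:conservation}
\pi_S\Big(\sum\nu\Big)=\pi_SF_S(u(z)),\qquad \ip{[\gamma,\mu]}{z}=\big(\mu,F_S(u(z))\big),
\end{equation}
where we fix the orientation of admissible curves so that the sign is as shown.

\subsection{Polarization Types}
Choose $\lambda_i\in\Lambda$ with $(\lambda_i,\alpha_i^\vee)=1$. Let $b_i$ be a thin oval around the $i$th segment with weight $\lambda_i$, and let $B\subset M$ be the span of the $b_i$. Writing $\ell_i=\ell_{\alpha_i}$, we get from \eqref{eq:conservation} that
\begin{equation}\label{eq:oval}
\ip{b_i}{z}=\ell_i\,u_i(z).
\end{equation}

\begin{prop}\label{prop:flux}
The flux induces an exact sequence $0\to B\to M\to R\to0$, and $B$ is Lagrangian. In particular $\dim P=g=m+k-r$. Let $R'\subset\Z^m$ be the image of $R$ under $(u_i)\mapsto(\ell_iu_i)$, and put
\[
G=(\Q R'\cap\Z^m)/R'.
\]
Then $d_1\cdots d_g=|G|$, and the exponent of $G$ divides $d_g$.
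\end{prop}
\begin{proof}
The homology sequence of the pair $(U,D)$ reads
\[
H_1(D;\Z)\otimes\Lambda\to H_1(U;\Lambda)\to\bigoplus_{\text{arcs}}\Lambda\to\Lambda .
\]
The middle map records the total weight arriving at each arc from a chosen side. The last map sends a weight $\lambda$ at an arc labeled $\alpha$ to $-(\lambda,\alpha^\vee)\alpha$. Hence the flux has image $R$, and by \eqref{eq:oval} it vanishes on the radical.

Suppose $u(z)=0$. The $\beta_j$ are linearly independent, so the total weight at every arc, segment or ray, is orthogonal to the label. We can cancel these weights by subtracting small loops around endpoints, and such loops lie in the radical. What remains comes from $D$, so it is a sum of weighted ovals around segments. By \eqref{eq:conservation}, the $i$th oval with weight $\lambda$ equals $(\lambda,\alpha_i^\vee)b_i$ in $M$. This proves exactness.

The ovals are disjoint, so $B$ is isotropic. By \eqref{eq:oval}, $B$ is the quotient of $\Z^m$ by the annihilator of $R'$. It follows that $\mathrm{Hom}(B,\Z)=\Q R'\cap\Z^m$, that $B$ and $R$ have equal rank, and that the map $R\to\mathrm{Hom}(B,\Z)$ has cokernel $G$. The Gram determinant of $M$ is therefore $|G|^2$. Since $B$ is saturated in $M$, restriction to $B$ gives a surjection $M^*/M\to G$, which proves the last claim.
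\end{proof}

\begin{prop}\label{prop:typeE8}
In type $\mathrm E_8$ we have $G\cong(\Lambda\cap\Q\Psi)/\Z\Psi$. If this group is cyclic, or is $\Z/2\oplus\Z/4$ or $(\Z/3)^2$, then $\bigoplus_i\Z/d_i\cong G$.
\end{prop}
\begin{proof}
Here $R'=R$. The map $u\mapsto\sum u_i\alpha_i$ embeds $G$ in $(\Lambda\cap\Q\Psi)/\Z\Psi$, and it is onto because the labels span $\Lambda$. By Propositions \ref{prop:lattice} and \ref{prop:flux}, the group $\bigoplus\Z/d_i$ has order $|G|$, and its exponent divides $60$ and is a multiple of the exponent of $G$. In the listed cases these conditions determine the group.
\end{proof}

\subsection{The Rank of the Prym Map}
Put $N=|W|$. The $N$th power of the Dehn twist $T_\gamma$ lifts to a homeomorphism of $C$ which is the identity away from the preimage of an annulus around $\gamma$. It therefore acts on $M$.

\begin{lem}\label{lem:twist}
For an admissible curve $\gamma$ with associated set $S$, we have
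\[
T_\gamma^Nz=z\pm N\,[\gamma,\pi_SF_S(u(z))],
\]
with a sign independent of $z$. In particular, $T_\gamma^N$ acts trivially on $B$ and on $R$, and
\[
\ip{T_\gamma^Nz-z}{z}=\pm N\,Q_S(u(z)).
\]
\end{lem}
\begin{proof}
The holonomy $h$ along $\gamma$ is a product of the reflections in the labels of the rays in $S$, each occurring once. These roots are linearly independent, so the fixed space of $h$ is their orthogonal complement $\pi_SV$. A strand crossing $\gamma$ with weight $\nu$ acquires $N$ turns around $\gamma$, whose total weight is
\[
\nu+h\nu+\cdots+h^{N-1}\nu=N\pi_S\nu .
\]
Summing over the strands and applying \eqref{eq:conservation} gives both formulas. The added cycle has zero flux, and it vanishes if $z\in B$.
\end{proof}

A family of sets is \emph{laminar} if any two members are nested or disjoint. Every laminar family of nonempty sets of labels can be realized by disjoint admissible curves. Indeed, order the labels so that every member is an interval, draw the arcs vertically in that order, and use nested rectangles as curves. Neither $R$ nor the forms $Q_S$ depend on the drawing, so from now on we specify only the labels and the family.

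\begin{prop}\label{prop:rank}
Suppose that the flux forms of a collection of disjoint admissible curves span a space of dimension $\rho$. Then the image of the Prym map, on the component $\cH$ containing the cover of the arc system, has dimension at least $\rho$. In particular, the Prym map is dominant if the flux forms span all quadratic forms on $R_\Q$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:twist}, isotopic curves have the same flux form, and trivial or peripheral curves have flux form zero. Discard the redundant curves and complete the others to a pants decomposition $\gamma_1,\dots,\gamma_{n-3}$ of $U$. Near the corresponding point of $\overline{\mathcal M}_{0,n}$ there are plumbing coordinates $t_e$, in which a loop around $t_e=0$ induces $T_{\gamma_e}$. After the base change $t_e=\tau_e^N$, the cover extends to a family over the punctured polydisk, with monodromies $T_{\gamma_e}^N$. If one of the added curves is not admissible, we simply fix a nonzero value of its coordinate. Thus we may assume that every coordinate that varies belongs to an admissible curve, with flux form $Q_e$.

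Identify $H_1(P;\Q)$ with $M_\Q$ and choose a Lagrangian complement of $B_\Q$. Normalize the holomorphic differentials of $P$ along $B_\Q$. Their remaining periods form a multivalued holomorphic function $Z(\tau)$, valued in complex quadratic forms on $R_\Q$ with positive definite imaginary part. By Lemma \ref{lem:twist}, a loop around $\tau_e=0$ changes $Z$ by $\pm NQ_e$, which is integer-valued on $R$.

For $u\in R$, the function $\exp(2\pi i\,Z(\tau)(u))$ is therefore single-valued, bounded, and nowhere zero. It extends holomorphically to the polydisk, where it is a monomial times a unit. The exponents of the monomial are given by the monodromy. Consequently
\[
2\pi i\,\tau_e\frac{\partial Z}{\partial\tau_e}\longrightarrow NQ_e\qquad\text{as }\tau\to0 .
\]
So $dZ$ has rank at least $\rho$ for small $\tau$. The map from Siegel space to $\cA_g(\delta)$ has discrete fibers, which gives the first claim. The second follows because $\cA_g(\delta)$ is irreducible of dimension $g(g+1)/2$.
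\end{proof}

We will compute flux forms by enlarging $S$ one arc at a time. If $S'$ is obtained by adding the $j$th segment, then
\begin{equation}\label{eq:segment}
Q_{S'}-Q_S=2u_j\,(f,F_S)+u_j^2\,(f,f),\qquad f=\pi_S\alpha_j .
\end{equation}
If $S'$ is obtained by adding a ray labeled $\beta$, then
\begin{equation}\label{eq:ray}
Q_S-Q_{S'}=\frac{(f,F_S)^2}{(f,f)},\qquad f=\pi_S\beta .
\end{equation}

\section{Applications in Type $\mathrm E_8$}\label{sec4}

\subsection{Abelian Fivefolds}

\begin{thm}\label{thm:five}
Let $\Psi$ and $\delta$ be as in a row of Table \ref{tab:five}. Consider the $W(\mathrm E_8)$-covers whose local monodromies are $18$ reflections and one Coxeter element of $\Psi$. Their Hurwitz space has a component that dominates $\cA_5(\delta)$.
\end{thm}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}\hline
$\Psi$ & $\Lambda/\Z\Psi$ & $\delta$\\ \hline
$\mathrm E_7+\mathrm A_1$ & $\Z/2$ & $(1,2,2,2,2)$\\
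$\mathrm A_8$ & $\Z/3$ & $(1,3,3,3,3)$\\
$\mathrm A_7+\mathrm A_1$ & $\Z/4$ & $(1,4,4,4,4)$\\
$2\mathrm A_4$ & $\Z/5$ & $(1,5,5,5,5)$\\
$\mathrm A_5+\mathrm A_2+\mathrm A_1$ & $\Z/6$ & $(1,6,6,6,6)$\\
$2\mathrm A_3+2\mathrm A_1$ & $\Z/2\oplus\Z/4$ & $(1,2,4,4,4)$\\
$4\mathrm A_2$ & $(\Z/3)^2$ & $(1,1,3,3,3)$\\ \hline
\end{tabular}
\caption{Subsystems of rank eight and polarization types.}\label{tab:five}
\end{table}

\begin{proof}
We use five segments and eight rays, so that $R_\Q=\Q^5$. The first five subsystems in the table come from deleting a node with mark $d=2,\dots,6$ from the extended Dynkin diagram, which gives the quotient $\Z/d$. The last two have index $8$ and $9$, and their quotients embed in discriminant groups of exponent $4$ and $3$. Moreover $2\mathrm A_3+2\mathrm A_1$ lies in $\mathrm A_3+\mathrm D_5$, whose quotient is $\Z/4$. This justifies the middle column. The last column follows from Propositions \ref{prop:typeE8} and \ref{prop:lattice}.

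Realize $V$ as the hyperplane in $\Q^9$ where the coordinates sum to zero. The roots are the $e_i-e_j$ and the vectors $\pm[ijk]$, where
\[
[ijk]=e_i+e_j+e_k-\tfrac13(e_1+\cdots+e_9).
\]
Note that $([I],[J])=|I\cap J|-1$. Label the segments by
\[
\alpha_1=e_2-e_5,\quad \alpha_2=[358],\quad \alpha_3=[268],\quad \alpha_4=[467],\quad \alpha_5=e_1-e_8,
\]
and put
\[
\beta_1=e_8-e_9,\quad\beta_2=e_5-e_6,\quad\beta_3=e_6-e_7,\quad\beta_4=e_1-e_2,\quad\beta_5=e_2-e_3 .
\]
In the first six rows, the diagram of $\Psi$ contains $\mathrm A_3+\mathrm A_2+\mathrm A_1$. All subsystems of this type in $\mathrm E_8$ are conjugate \cite{Car}. We may therefore assume that the simple roots of $\Psi$ include $\beta_1,\dots,\beta_5$ and $\beta_6=e_3-e_4$. In the last row we take $\beta_6=[123]$, $\beta_7=[567]$, and $\beta_8=e_4-e_8$. In every case, the reflections in the labels of the form $e_i-e_j$ generate $S_9$. Together with $s_{\alpha_2}$ they generate $W$, so we have an arc system.

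Our laminar family consists of the five single segments and the initial parts of the list
\[
\alpha_1,\ \alpha_2,\ \alpha_3,\ \beta_1,\ \alpha_4,\ \beta_2,\ \beta_3,\ \alpha_5,\ \beta_4,\ \beta_5,\ \beta_6 .
\]
Let $E$ be the span of its flux forms. The single segments show that $u_j^2\in E$ for all $j$. We prove by induction on $j$ that $E$ contains all quadratic forms in $u_1,\dots,u_j$. The table below lists the vectors $f$ of \eqref{eq:segment} and \eqref{eq:ray}, grouped by $j=2,\dots,5$.
\[
\begin{array}{c|c|rrrrr}
\text{arc} & f & (f,\alpha_1)&(f,\alpha_2)&(f,\alpha_3)&(f,\alpha_4)&(f,\alpha_5)\\ \hline
\alpha_2 & [358] & -1\\ \hline
\alpha_3 & [268] & 1&0\\
\beta_1 & e_8-e_9 & 0&1&1\\ \hline
\alpha_4 & [467] & 0&-1&0\\
\beta_2 & e_5-e_6 & -1&1&-1&-1\\
\beta_3 & e_5+e_6-2e_7 & -1&1&1&-1\\ \hline
\alpha_5 & e_1-\frac12(e_8+e_9) & 0&-\frac12&-\frac12&0\\
\beta_4 & e_1-e_2 & -1&0&-1&0&1\\
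\beta_5 & e_1+e_2-2e_3 & 1&-2&1&0&1\\
\beta_6 & e_1+e_2+e_3-3e_4 & 1&1&1&-3&1
\end{array}
\]
For $\Psi=4\mathrm A_2$, the last row is replaced by $f=[123]$, with values $1,0,0,-1,1$.

Every ray in the $j$th group has $(f,\alpha_j)\neq0$. Working modulo $u_j^2$ and the quadratic forms in $u_1,\dots,u_{j-1}$, we conclude that each row of the $j$th group yields
\[
u_j\sum_{i<j}(f,\alpha_i)\,u_i\in E .
\]
This group has $j-1$ rows, and its first $j-1$ numerical columns form an invertible matrix. Hence $u_iu_j\in E$ for all $i<j$. This completes the induction, and Proposition \ref{prop:rank} applies.
\end{proof}

\subsection{Three Triples of Segments}
The remaining two theorems share one piece of linear algebra.

\begin{defn}
An ordered triple $(\alpha,\alpha',\alpha'')$ of linearly independent roots is \emph{linked} if $(\alpha,\alpha')\ne0$ and the vector
\[
\nu=(\alpha',\alpha'')\,\alpha-(\alpha,\alpha'')\,\alpha'
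\]
is nonzero. For three segments with these labels, the \emph{five sets} of the triple are the three singletons, the first two segments, and the whole triple.
\end{defn}

Let $x,x',x''$ be the fluxes through the three segments. By \eqref{eq:segment}, the flux forms of the five sets have the same span as
\begin{equation}\label{eq:fiveforms}
x^2,\quad x'^2,\quad x''^2,\quad xx',\quad x''\big((\alpha,\alpha'')x+(\alpha',\alpha'')x'\big).
\end{equation}

\begin{lem}\label{lem:triples}
Let $\overline V$ be a four-dimensional quotient of $V$, and let $n_1,n_2,n_3\in\overline V^*$ be linearly independent. For $j\in\Z/3$, let $(\alpha_j,\alpha_j',\alpha_j'')$ be a linked triple whose image in $\overline V$ is a basis of $H_j=\ker n_j$. Assume that
\begin{equation}\label{eq:cyclic}
\prod_jn_{j+1}(\alpha_j'')\,n_{j+1}(\nu_j)\ \neq\ \prod_jn_{j-1}(\alpha_j'')\,n_{j-1}(\nu_j).
\end{equation}
Let $\overline R$ be the five-dimensional space of linear relations among the images of the nine roots in $\overline V$. Then the fifteen forms \eqref{eq:fiveforms} are a basis of $\Sym^2\overline R^*$.
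\end{lem}
\begin{proof}
Identify $\overline R$ with the space of triples $(v_1,v_2,v_3)\in H_1\oplus H_2\oplus H_3$ with sum zero. Suppose that $\xi\in\Sym^2\overline R$ is annihilated by the fifteen forms. The annihilator of \eqref{eq:fiveforms} in $\Sym^2H_j$ is spanned by the symmetric product $\alpha_j''\nu_j$. So the image of $\xi$ in $\Sym^2H_j$ is $c_j\alpha_j''\nu_j$ for some scalar $c_j$.

On $\overline R$ we have $n_{j+1}(v_j)=-n_{j+1}(v_{j+2})$. Squaring this identity and evaluating on $\xi$ gives
\[
c_j\,n_{j+1}(\alpha_j'')\,n_{j+1}(\nu_j)=c_{j+2}\,n_{j+1}(\alpha_{j+2}'')\,n_{j+1}(\nu_{j+2}).
\]
The determinant of these three equations is the difference of the two sides of \eqref{eq:cyclic}. Thus all $c_j$ vanish, and $\xi$ is annihilated by every quadratic form that depends on a single $v_j$.

Complete $n_1,n_2,n_3$ to a coordinate system on $\overline V$. Then
\[
v_1=(0,z,-y,w_1),\qquad v_2=(-z,0,x,w_2),\qquad v_3=(y,-x,0,w_3),\qquad w_1+w_2+w_3=0 .
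\]
Each quadratic monomial in $x,y,z$ depends on a single $v_j$. Each of $x,y,z$ appears together with two of the $w_j$, and any two $w_j$ span the third. Finally $w_1^2,w_2^2,w_3^2$ span the quadratic forms in the $w_j$. So the forms that depend on a single $v_j$ span $\Sym^2\overline R^*$, and $\xi=0$.
\end{proof}

\subsection{Abelian Sixfolds}
We now realize $\mathrm E_8$ in $\Q^8$. The roots are $\pm e_i\pm e_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Let $\Psi$ be the subsystem of type $4\mathrm A_1$ with simple roots $e_5\pm e_6$ and $e_7\pm e_8$. Its Coxeter element is $w=\mathrm{diag}(1,1,1,1,-1,-1,-1,-1)$.

\begin{thm}\label{thm:six}
The Hurwitz space of $W(\mathrm E_8)$-covers whose local monodromies are $24$ reflections and one conjugate of $w$ has a component that dominates $\cA_6(1,2,2,2,2,2)$.
\end{thm}
\begin{proof}
Write $f_1,f_2,f_3$ for $e_5,e_6,e_7$, and read indices $j\in\{1,2,3\}$ modulo $3$. Put
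\[
\sigma_j=e_j-e_{j+1}-e_{j+2}-e_4,\qquad \theta=e_5+e_6+e_7-e_8 .
\]
We take four rays labeled by the simple roots of $\Psi$, and ten segments labeled by $\alpha_0=e_5+e_7$ and
\[
\alpha_j=e_{j+1}+f_j,\qquad \alpha_j'=e_{j+2}-f_j,\qquad \alpha_j''=\tfrac12(\sigma_j+\theta)\qquad(j=1,2,3).
\]
The reflections in $\Psi$, $\alpha_0$, and the $\alpha_j$ generate the parabolic subgroup $W(\mathrm D_7)$ fixing $e_4$. This subgroup is transitive on the half-integral roots with a given fourth coordinate, one of which is the remaining simple root of $\mathrm E_8$. Hence, together with $s_{\alpha_1''}$, it generates $W$.

We have $g=10+4-8=6$. The lattice $\Lambda\cap\Q\Psi$ is of type $\mathrm D_4$ and contains $\Z\Psi$ with index two. By Propositions \ref{prop:typeE8} and \ref{prop:lattice}, the primitive type of $P$ is $(1,2,2,2,2,2)$.

Let $\overline V=V/\Q\Psi$, and let $n_j$ be the inner product with $e_j+e_4$. The image of the $j$th triple in $\overline V$ is $e_{j+1},e_{j+2},\frac12\sigma_j$, which is a basis of $\ker n_j$. The triple is linked, with $\nu_j=-\alpha_j$, because
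\[
(\alpha_j,\alpha_j')=(\alpha_j',\alpha_j'')=-1,\qquad(\alpha_j,\alpha_j'')=0 .
\]
We find $n_{j+1}(\alpha_j'')=n_{j+1}(\nu_j)=-1$ and $n_{j-1}(\nu_j)=0$, so \eqref{eq:cyclic} holds. Since $\alpha_0\in\Q\Psi$, we have $R_\Q=\overline R\oplus\Q$, where the coordinate on the last summand is $u_0$.

Our laminar family consists of the five sets of each triple, together with a chain. The chain starts from $\{\alpha_0\}$, absorbs the three triples one after another, and then absorbs the four rays one after another. Let $E$ be the span of the flux forms. It contains $u_0^2$, and it contains $\Sym^2\overline R^*$ by Lemma \ref{lem:triples}. It remains to show that $u_0\overline R^*\subset E$.

Let $p_j,q_j,2r_j$ be the fluxes through the $j$th triple, and put
\[
F_j=p_j\alpha_j+q_j\alpha_j'+2r_j\alpha_j''=p_je_{j+1}+q_je_{j+2}+r_j\sigma_j+(p_j-q_j)f_j+r_j\theta .
\]
The equations of $\overline R$ are
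\begin{equation}\label{eq:Rbar}
r_1+r_2+r_3=0,\qquad p_{j-1}+q_{j+1}+2r_j=0 .
\end{equation}
We work modulo $u_0^2$ and $\Sym^2\overline R^*$. Absorbing the $j$th triple shows that $u_0(\alpha_0,F_j)\in E$. The four ray labels $\beta$ are mutually orthogonal and satisfy $(\beta,\alpha_0)=1$. So \eqref{eq:ray} shows that $u_0(\beta,F_1+F_2+F_3)\in E$ for each of them.

We claim that these seven linear forms have no common zero on $\overline R$ other than the origin. By \eqref{eq:Rbar}, $F_1+F_2+F_3=\sum_j(p_j-q_j)f_j$, so the last four forms force $p_j=q_j$. Then $(\alpha_0,F_j)=2r_j$, so the first three force $r_j=0$. Now \eqref{eq:Rbar} reads $p_{j-1}+p_{j+1}=0$ for all $j$, and hence all $p_j$ vanish. The seven forms therefore span $\overline R^*$, and Proposition \ref{prop:rank} finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:seven}
Consider a cover of $\PP^1$ whose group is an irreducible Weyl group of rank $r$, with nontrivial local monodromies $w_1,\dots,w_n$. An Euler characteristic count gives
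\[
2g=\sum_i\operatorname{rank}(1-w_i)-2r\ \ge\ n-2r .
\]
For $r\le8$ such covers have at most $2g+13$ moduli, which is less than $g(g+1)/2$ when $g\geq7$.
\end{rmk}

\section{The Non-Simply-Laced Case}\label{sec5}

In this section $\Phi$ has type $\mathrm F_4$ and there are no rays. Let $\cH_{a,b}$ be the Hurwitz space of $W$-covers whose local monodromies are $2a+4$ reflections in long roots and $2b+4$ reflections in short roots. Kanev proved that the Hurwitz space of simply branched Weyl covers of $\PP^1$ is irreducible once the number of reflections of each length is fixed \cite[Theorem 2.7]{K4}. We may therefore study $\cH_{a,b}$ through any arc system with $a+4-2=a+2$ long labels and $b+2$ short labels. By Proposition \ref{prop:flux} we have $g=a+b$, and $\dim\cH_{a,b}=2g+5$.

\begin{prop}\label{prop:typeF4}
On $\cH_{a,b}$, the cycle lattice has type $(1^b,2^a)$. Hence $\Theta_X|_P$ is six times a polarization of type $(1^a,2^b)$.
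\end{prop}
\begin{proof}
The lattice $\Q R'\cap\Z^m$ consists of the integral relations $\sum v_i\alpha_i^\vee=0$. Its sublattice $R'$ consists of those relations in which $v_i$ is even for all long labels. Reducing the long coordinates modulo two therefore embeds $G$ in the kernel of
\[
(\Z/2)^{a+2}\to\Lambda^\vee/\Lambda\cong(\Z/2)^2,\qquad (v_i)\mapsto\sum_{\alpha_i\text{ long}}v_i\alpha_i^\vee .
\]
Every element of this kernel lifts to a relation, because the vectors $\alpha_i=\ell_i\alpha_i^\vee$ span $\Lambda$. The displayed map is onto, because the $\alpha_i^\vee$ span $\Lambda^\vee$. So $G\cong(\Z/2)^a$ and $d_1\cdots d_g=2^a$. It now suffices to show that at least $a$ of the $d_i$ are even, that is, that the radical of $M/2M$ has dimension at least $2a$.

The pairing between $B/2B$ and $R/2R$ has a kernel of dimension $a$ on each side. The kernel in $B/2B$ lies in the radical of $M/2M$. We show that each element of the kernel in $R/2R$ lifts to the radical.

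Any $u\in R$ is the flux of a \emph{star}, built as follows. Join a base point by paths in $D$ to small loops around one endpoint of each segment. Give the $i$th path the weight $u_i\alpha_i$, and give the $i$th loop the initial weight $u_i\lambda_i$. Call the endpoints of each segment first and second. Then $M$ is generated by $B$ and by stars built on second endpoints.

Suppose that $u$ pairs evenly with $B$, so that $\ell_iu_i$ is even for all $i$. Let $z$ be a star with flux $u$ built on first endpoints. We can arrange that it meets a given star of the other kind only along its paths. There its weights are $\ell_iu_i\alpha_i^\vee\in2\Lambda^\vee$, which pair evenly with $\Lambda$. So $z$ lies in the radical modulo two. The last assertion follows from the proof of Proposition \ref{prop:lattice}, with $c=12$.
\end{proof}

When $a=0$ this polarization is twice a principal one, and we identify $\cA_g(2^g)$ with $\cA_g(1^g)$.

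\begin{thm}\label{thm:F4}
The Prym map $\cH_{a,b}\to\cA_g(1^a,2^b)$ is dominant for $g\le5$ and generically finite onto its image for $g\ge5$.
\end{thm}
\begin{proof}
Rescaling the inner product does not change the span of the flux forms. We may thus use the model in $\Q^4$ with long roots $\pm e_i\pm e_j$ and short roots $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. There is a similarity of $\mathbb R^4$ that permutes the root lines and exchanges long with short. It carries an arc system for $(a,b)$ to one for $(b,a)$ and preserves the dimension of the span of the flux forms. We use this symmetry freely.

\emph{The case $g=5$.} It is enough to treat $b=0,1,2$. We apply Lemma \ref{lem:triples} with $\overline V=V$, identifying $V^*$ with $V$. The arc system consists of the first two triples below and one of the last three.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc|c}
j & n_j & \alpha_j & \alpha_j' & \alpha_j'' & \nu_j\text{ up to scale}\\ \hline
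1 & e_1 & e_2-e_3 & e_3-e_4 & e_2+e_3 & e_2-e_3\\
2 & e_2 & e_3 & e_1+e_3 & e_1+e_4 & e_3\\ \hline
3\ (b=0) & (1,1,1,1) & \frac12(1,1,-1,-1) & e_1-e_4 & e_1-e_3 & (1,-1,1,-1)\\
3\ (b=1) & e_3+e_4 & e_1 & \frac12(1,1,1,-1) & e_1-e_2 & (1,1,1,-1)\\
3\ (b=2) & e_3+e_4 & e_1 & \frac12(1,1,1,-1) & \frac12(1,-1,1,-1) & (1,-1,-1,1)
\end{array}
\]
In each case there are $b+2$ short labels. The labels $e_2-e_3$, $e_3-e_4$, $e_3$ give the parabolic subgroup $W(\mathrm B_3)$, and adding any half-integral root gives $W$. Thus four of the labels, two long and two short, already generate $W$.

Each triple is linked and spans $n_j^\perp$. Every factor on the left of \eqref{eq:cyclic} is nonzero, while the right side vanishes because $(n_1,\nu_2)=0$. So the fifteen flux forms are a basis of the quadratic forms on $R_\Q$. By Proposition \ref{prop:rank} the Prym map is dominant. It is generically finite because both spaces have dimension $15$.

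\emph{The case $g<5$.} Start from an arc system above, or its image under the symmetry, for a pair $(a',b')$ with $a'\ge a$ and $b'\ge b$. Delete $a'-a$ long labels and $b'-b$ short labels, keeping the four labels that generate $W$. The new relation space is a subspace of the old one, and the flux forms of the induced laminar family are the restrictions of the old forms. They still span all quadratic forms.

\emph{The case $g>5$.} We construct inductively an arc system with $2g+5$ independent flux forms, one of which is a multiple of $u_1^2$. Given such a system, add a segment whose label $\alpha_0$ has the desired length and satisfies $(\alpha_0,\alpha_1)\ne0$. Insert it into every member of the laminar family that contains the first segment, and adjoin the singletons of these two segments. The old forms are recovered on the hyperplane $u_0=0$. By \eqref{eq:segment}, the new span also contains $u_0^2$ and $u_0u_1$, which vanish on that hyperplane. These two forms are independent, since $u_0\neq0$ on the new relation space and $u_1\ne0$ on the hyperplane. The dimension of the span has thus increased by two. By Proposition \ref{prop:rank}, the image of the Prym map has dimension $2g+5=\dim\cH_{a,b}$.
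\end{proof}

\end{document}
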